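\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
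\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Almost-free torus actions]{Almost-free torus actions, flat orbits and non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53C20, 57S15}
\keywords{torus, almost-free action, flat, Killing field, non-negative curvature}

\begin{abstract}
The Bott Conjecture predicts that a torus acting almost freely on a closed, simply-connected, non-negatively-curved $n$-manifold has rank at most $n/3$. This sharp bound is proven here, in all dimensions, for isometric actions in two situations. In the first, the Ricci curvature is positive and one of the natural length functions on the orbit space has a strict local minimum. In the second, the orbits are totally geodesic. Both follow from a sharp, local estimate for the dimension of a totally-geodesic torus orbit in non-negative curvature.
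\end{abstract}

\maketitle

\section{Introduction}

An action of a torus on a manifold is \emph{almost free} if all of its isotropy groups are finite. On a closed manifold of positive sectional curvature, a torus acting isometrically and almost freely has rank at most one, by the work of M.\ Berger \cite{Be} and K.\ Sugahara \cite{Su} (see also \cite{GS}). L.\ Mouill\'e \cite{Mo} has extended this to positive intermediate Ricci curvature. In non-negative curvature the rank can be much larger, since $T^k$ acts freely on a product of $k$ round $3$-spheres.

This example is expected to be extremal. According to the Bott Conjecture, every closed, simply-connected, non-negatively-curved manifold is rationally elliptic. A torus acting on a rationally-elliptic $n$-manifold has rank at most $2n/3$ if the action is effective, and at most $n/3$ if it is almost free (see \cite{GKR}). The first of these bounds is part of the Maximal Symmetry Rank Conjecture for non-negative curvature \cite{GGS,ES}. The second implies the first, because an effective $T^k$ action whose smallest orbit has dimension $m$ satisfies
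\begin{equation}\label{E:slice}
2k\leq n+m
\end{equation}
and contains an almost-free $T^m$ action.

Actions for which \eqref{E:slice} is an equality are called \emph{slice maximal}. In the presence of an isometric, slice-maximal action the Bott Conjecture was proven in \cite{GKRW}. Equivariant classifications of these and of almost slice-maximal actions were obtained in \cite{ES,DES}, and low dimensions are treated in \cite{GGS,ES,Ba}. These results exploit singular orbits or an orbit space of small dimension. For an almost-free action neither is available. In this paper, the bound $n/3$ is obtained instead from the curvature near a single orbit.

Let a torus $T$ act isometrically on $M$, and regard the elements of its Lie algebra $\ft$ as Killing fields. For each non-zero $\mu\in\ft^*$, define the \emph{length function}
\[
\ell_\mu(x)=\min\{\,|K(x)| \mid K\in\ft,\ \mu(K)=1\,\},\qquad x\in M.
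\]
It is invariant under every torus $\hat T\supseteq T$ acting isometrically. If the action is free and $\ker\mu$ is the Lie algebra of a subtorus $T'$, then $\ell_\mu$ is a constant multiple of the length of the fibres of the circle bundle $M/T'\to M/T$.

\begin{theorem}\label{T:main}
Let $M$ be a closed, $n$-dimensional Riemannian manifold with non-negative sectional curvature and positive Ricci curvature, on which a torus $T$ acts isometrically. Suppose that $p\in M$ satisfies one of the following conditions:
\begin{enumerate}
\item For some $\mu$, the function $\ell_\mu$ has a positive, strict local minimum at the image of $p$ in $M/T$ or, more generally, in $M/\hat T$ for some torus $\hat T\supseteq T$ acting isometrically.
\item The function $|K|$ has a local minimum at $p$ for all $K$ in a non-empty open subset of $\ft$.
\end{enumerate}
Then $\dim T(p)\leq n/3$. In particular, if the action is almost free, then $T$ has rank at most $n/3$.
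\end{theorem}

The bound is attained on products of $3$-spheres. It fails badly if only the Ricci curvature is assumed to be positive, for then the rank can be $n-4$.

It should be stressed that Theorem~\ref{T:main} falls short of the full prediction of the Bott Conjecture in two respects. First, the Ricci curvature is assumed to be positive, although this is only used at $p$ and in directions tangent to the orbit (of $\hat T$, in case (a)). Second, for an almost-free action every $\ell_\mu$ has a positive minimum, but condition (a) asks that at least one local minimum of at least one $\ell_\mu$ be strict. The remaining case is discussed in Remark~\ref{R:open}.

Theorem~\ref{T:main} is deduced from a local estimate in which nothing is assumed beyond non-negative curvature.

\begin{defn*}
Let a torus $T$ act isometrically on $M$. A \emph{flat orbit} of dimension $k$ is a pair $(\fa,p)$, where $\fa\subseteq\ft$ is a $k$-dimensional subspace and $p\in M$, such that evaluation at $p$ is injective on $\fa$ and $\nabla_XY$ vanishes at $p$ for all $X,Y\in\fa$.
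\end{defn*}

In other words, $\exp(\fa)\cdot p$ is an immersed, totally-geodesic flat of dimension $k$, not necessarily closed. Its normal space at $p$ is denoted by $\nu$.

\begin{theorem}\label{T:local}
Let $(\fa,p)$ be a $k$-dimensional flat orbit in a non-negatively-curved $n$-manifold, and let $k_0$ be the dimension of $\{X\in\fa\mid\Ric_p(X,X)=0\}$. Then, for every $K\in\fa$,
\[
3k\leq n+2k_0+\dim\{v\in\nu\mid\nabla_vK=0\}.
\]
If $|K|$ has a local minimum at $p$ for all $K$ in a non-empty open subset of $\fa$, then $3k\leq n+2k_0$.
\end{theorem}

Equality occurs in every product of circles, round $2$-spheres and round $3$-spheres. A first consequence concerns singular orbits. Call an orbit $T(p)$ \emph{isolated} if it is a component of the fixed-point set of the identity component of its isotropy group. The minimal orbits of a slice-maximal action are of this kind.

\begin{corollary}\label{C:isolated}
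Let a torus $T$ act effectively and isometrically on a closed $n$-manifold with non-negative sectional curvature and positive Ricci curvature. Then every isolated orbit has dimension at most $n/3$. If there is an isolated orbit, or a point as in Theorem~\ref{T:main}, then $T$ has rank at most $2n/3$.
\end{corollary}

\begin{proof}
Let $T(p)$ be an isolated orbit of positive dimension. It is totally geodesic, and $\nabla Z$ is invertible on its normal space for a generic $Z$ in the isotropy algebra $\ft_p$. Given $X\notin\ft_p$, the same holds for $K=X+cZ$ when $c$ is large. Apply Theorem~\ref{T:local} to a complement $\fa$ of $\ft_p$ containing $K$. The last statement follows from \eqref{E:slice}.
\end{proof}

Finally, when all orbits are totally geodesic, both additional hypotheses of Theorem~\ref{T:main} can be dropped. This case includes all connection metrics on principal torus bundles.

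\begin{theorem}\label{T:constant}
Let $M$ be a closed, non-negatively-curved $n$-manifold with finite fundamental group. If $T^k$ acts on $M$ isometrically and almost freely, with totally-geodesic orbits, then $k\leq n/3$.
\end{theorem}

The proof of Theorem~\ref{T:local} has two steps. The infinitesimal, totally-geodesic deformations of a flat are the solutions of an overdetermined linear system. In the first step, non-negative curvature is shown to force this system to have a $2(k-k_0)$-dimensional space of solutions. If their values at $p$ were linearly independent, the bound $3k\leq n+2k_0$ would follow at once. In the second step, it is shown that the linear relations among these values are compensated by the derivative of $K$.

Several ingredients are classical. The second variation in Section~\ref{S:Shortest} is a variant of the argument in \cite{Be,Su,Mo}. Cancelling the intrinsic curvature of a perturbed flat by averaging is familiar from deformation theory, where it also goes back to Berger (see \cite{PW}). The sign used in Section~\ref{S:Modes} is the Krein signature of an eigenvalue of a Hermitian matrix polynomial (see \cite{GLR}), and the use of the Wronskian on families of Jacobi fields is in the spirit of \cite{Wi}. The deformations constructed here are only infinitesimal and need not be periodic. Indeed, totally-geodesic flat tori in non-negative curvature can be isolated \cite{Bu}.

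\medskip

The contents of the sections are as follows. Notation is fixed in Section~\ref{S:Setup}. In Section~\ref{S:Curvature}, the sectional curvature near a flat orbit is computed to second order. The two steps just described are carried out in Sections~\ref{S:Modes} and~\ref{S:Dimension}. Examples illustrating the sharpness of the results are given in Section~\ref{S:Examples}. Theorem~\ref{T:main} is established in Section~\ref{S:Shortest} and Theorem~\ref{T:constant} in Section~\ref{S:Constant}.

\section{Review of Killing fields and flat orbits}\label{S:Setup}

All manifolds are connected and all metrics are smooth. The curvature tensor is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. If $K$ is a Killing field, then $\nabla K$ is skew-symmetric and
\begin{equation}\label{E:Killing}
\begin{aligned}
\grad\tfrac12|K|^2&=-\nabla_KK,\\
\bigl(\Hess\tfrac12|K|^2\bigr)(v,v)&=|\nabla_vK|^2-\ip{R(v,K)K}{v}.
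\end{aligned}
\end{equation}

From now until the end of Section~\ref{S:Dimension}, let $(\fa,p)$ be a $k$-dimensional flat orbit in a non-negatively-curved $n$-manifold $M$. The map $\varphi:\fa\to M$, $\varphi(x)=\exp(x)\cdot p$, is a totally-geodesic immersion and induces a translation-invariant metric on $\fa$. For $X,Y\in\fa$, define endomorphisms of $\nu$ by
\[
A_Xv=\nabla_vX,\qquad R_{XY}v=\tfrac12\bigl(R(v,X)Y+R(v,Y)X\bigr).
\]
Then $A_X$ is skew-symmetric and $R_{XY}$ is symmetric. Furthermore, $R_{XX}\geq0$ and $\tr R_{XX}=\Ric_p(X,X)$.

The action of $\exp(\fa)$ trivializes the normal bundle of $\varphi$, so that normal fields are maps $U:\fa\to\nu$. Ordinary directional derivatives of such maps will be written $U_X$, $U_{XY}$, and so on. In this trivialization $A_X$ and $R_{XY}$ are constant, and
\[
\nabla_XU=U_X+A_XU.
\]
Hence $R(X,Y)=[A_X,A_Y]$ on $\nu$, and the Bianchi identity gives
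\begin{equation}\label{E:Bianchi}
R(v,X)Y=R_{XY}v-\tfrac12[A_X,A_Y]v,\qquad v\in\nu.
\end{equation}

\begin{defn}
A normal field $U$ is an \emph{infinitesimal deformation} of the flat orbit if $\nabla_X\nabla_XU+R_{XX}U=0$ for every $X\in\fa$.
\end{defn}

Extend all operators to $\nu_\CC=\nu\otimes\CC$, and extend the metric to a Hermitian product, linear in the first variable. For $\theta\in\fa^*$, set
\[
D_X=A_X+i\theta(X),\qquad L_{XY}=\tfrac12(D_XD_Y+D_YD_X)+R_{XY}.
\]
The notation $L_{XY}(\theta)$ is used when $\theta$ needs to be specified. The operators $D_X$ are skew-Hermitian and the $L_{XY}$ are Hermitian. Note that $D_X$ and $L_{XX}$ depend on $\theta$ only through $\theta(X)$, and that $\nabla_X(e^{i\theta}u)=e^{i\theta}D_Xu$ for $u\in\nu_\CC$. By polarization, an infinitesimal deformation satisfies
\begin{equation}\label{E:system}
U_{XY}+A_XU_Y+A_YU_X+L_{XY}(0)U=0\qquad\text{for all }X,Y\in\fa.
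\end{equation}

\section{Curvature near a flat orbit}\label{S:Curvature}

For $X,Y\in\fa$, let $C_{XY}=\tfrac32[A_X,A_Y]-R_{XY}$. Since $[A_X,A_Y]=[D_X,D_Y]$, one has, for every $\theta$,
\begin{equation}\label{E:C}
C_{XY}=2D_XD_Y-D_YD_X-L_{XY}.
\end{equation}

\begin{prop}\label{P:second}
For all $X,Y\in\fa$, $\theta\in\fa^*$ and $u,s,t\in\nu_\CC$, the following expression is non-negative:
\begin{align*}
\cH(u,s,t)={}&|L_{XY}u|^2-\re\ip{L_{XX}u}{L_{YY}u}\\
&+2\re\ip{D_XL_{YY}u-D_YL_{XY}u}{s}\\
&+2\re\ip{D_YL_{XX}u-D_XL_{XY}u}{t}\\
&+\ip{R_{YY}s}{s}+\ip{R_{XX}t}{t}+2\re\ip{C_{XY}t}{s}.
\end{align*}
\end{prop}

\begin{proof}
Let $U$ be a real normal field and let $\sigma,\tau\in\nu$. Near $0\in\fa$, consider the immersions $\varphi_\varepsilon=\exp_\varphi(\varepsilon U)$, and write $X_\varepsilon,Y_\varepsilon$ for the images of $X,Y$ under $d\varphi_\varepsilon$. By the Jacobi equation, the induced metric is $g_0+\varepsilon^2h_U+O(\varepsilon^3)$, where
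\[
h_U(X,Y)=\ip{\nabla_XU}{\nabla_YU}-\ip{R_{XY}U}{U}.
\]
As $g_0$ is flat, the (unnormalized) intrinsic curvature of $X,Y$ is $\varepsilon^2\Lambda(h_U)+O(\varepsilon^3)$, where $\Lambda(h)$ is linear in the second derivatives of $h$. The second fundamental form of $\varphi_\varepsilon$ is $\varepsilon B+O(\varepsilon^2)$, where
\[
B_{XY}=\nabla_X\nabla_YU+R(U,X)Y=\tfrac12(\nabla_X\nabla_Y+\nabla_Y\nabla_X)U+R_{XY}U.
\]
The Gauss and Codazzi equations therefore give
\begin{align*}
\ip{R(X_\varepsilon,Y_\varepsilon)Y_\varepsilon}{X_\varepsilon}
&=\varepsilon^2\bigl(\Lambda(h_U)+|B_{XY}|^2-\ip{B_{XX}}{B_{YY}}\bigr)+O(\varepsilon^3),\\
\bigl(R(X_\varepsilon,Y_\varepsilon)Y_\varepsilon\bigr)^\perp
&=\varepsilon(\nabla_XB_{YY}-\nabla_YB_{XY})+O(\varepsilon^2),
\end{align*}
and similarly with $X$ and $Y$ interchanged.

Extend $\sigma$ and $\tau$ smoothly to vectors $\sigma_\varepsilon,\tau_\varepsilon$ normal to $\varphi_\varepsilon$ at $\varphi_\varepsilon(0)$. The unnormalized sectional curvature of $X_\varepsilon+\varepsilon\sigma_\varepsilon$ and $Y_\varepsilon+\varepsilon\tau_\varepsilon$ is non-negative and of order $\varepsilon^2$. Its leading coefficient is
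\begin{equation}\label{E:real}
\begin{aligned}
&\Lambda(h_U)+|B_{XY}|^2-\ip{B_{XX}}{B_{YY}}\\
&+2\ip{\nabla_XB_{YY}-\nabla_YB_{XY}}{\sigma}+2\ip{\nabla_YB_{XX}-\nabla_XB_{XY}}{\tau}\\
&+\ip{R_{YY}\sigma}{\sigma}+\ip{R_{XX}\tau}{\tau}+2\ip{R(X,Y)\tau+R(X,\tau)Y}{\sigma},
\end{aligned}
\end{equation}
evaluated at $0$. By \eqref{E:Bianchi}, the last term equals $2\ip{C_{XY}\tau}{\sigma}$.

Now take $(U,\sigma,\tau)$ to be first the real part and then the imaginary part of $(e^{i\theta}u,s,t)$, and add the two resulting expressions \eqref{E:real}. The sum of the two tensors $h_U$ is constant on $\fa$, so the terms involving $\Lambda$ cancel. What remains is $\cH(u,s,t)$.
\end{proof}

\begin{cor}\label{C:zero}
If $z\in\nu_\CC$ satisfies $R_{XX}z=0$ and $D_Xz=0$, then $L_{XY}z=2D_XD_Yz$ for all $Y\in\fa$.
\end{cor}

\begin{proof}
As $\cH(0,s,z)\geq0$ vanishes at $s=0$, its linear term in $s$ is zero. Thus $C_{XY}z=0$, and the claim follows from \eqref{E:C}.
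\end{proof}

A complex subspace $V\subseteq\nu_\CC$ will be called \emph{invariant} if it is preserved by all of the operators $A_Y$ and $R_{YZ}$, $Y,Z\in\fa$. Its orthogonal complement is then invariant as well.

\begin{cor}\label{C:edge}
Let $V$ be invariant, and let $X$ and $\theta$ be such that $L_{XX}\leq0$ on $V$. Suppose that $u,t\in V$ and $Y\in\fa$ satisfy $L_{XX}u=0$ and $L_{XY}u+D_Xt=0$. Then
\[
L_{XX}t=0\qquad\text{and}\qquad L_{XY}t=D_X(L_{YY}u+2D_Yt).
\]
\end{cor}

\begin{proof}
Since $L_{XX}u=0$ and $\ip{L_{XX}t}{t}=\ip{R_{XX}t}{t}-|D_Xt|^2$, one has
\[
0\leq\cH(u,0,t)=|L_{XY}u+D_Xt|^2+\ip{L_{XX}t}{t}=\ip{L_{XX}t}{t}\leq0.
\]
Hence $L_{XX}t=0$ and $\cH(u,0,t)=0$. The linear term in $s$ of $\cH(u,s,t)$ must then vanish, that is,
\[
D_XL_{YY}u+D_YD_Xt+C_{XY}t=0.
\]
By \eqref{E:C}, this is the second identity.
\end{proof}

\section{Modes and their Wronskians}\label{S:Modes}

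\begin{defn}
A \emph{mode} is a pair $(\theta,u)$, with $\theta\in\fa^*$ and $u\in\nu_\CC$ both non-zero, such that $L_{YY}(\theta)u=0$ for all $Y\in\fa$. Its \emph{weight} is the real linear form $\kappa\in\fa^*$ given by
\[
\kappa(Y)=-\ip{iD_Yu}{u}.
\]
\end{defn}

If $(\theta,u)$ is a mode, then the real and imaginary parts of $e^{i\theta}u$ are infinitesimal deformations, and $(-\theta,\bar u)$ is a mode of weight $-\kappa$. The goal of this section is to produce enough modes to account for all of the Ricci curvature along the flat orbit.

\begin{prop}\label{P:mode}
Let $X\in\fa$ satisfy $R_{XX}\neq0$. Then there is a mode $(\theta,u)$ such that:
\begin{enumerate}
\item Its weight satisfies $\kappa(X)>0$.
\item If $(\theta,u')$ is a mode with the same $\theta$ whose weight vanishes on $X$, then $\ip{D_Yu}{u'}=0$ for all $Y\in\fa$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\xi\in\RR$, consider the Hermitian operator
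\[
P(\xi)=(A_X+i\xi)^2+R_{XX}.
\]
The set of those $\xi$ for which $P(\xi)$ has a positive eigenvalue is open, bounded and symmetric about $0$. It is not empty: since $\tr R_{XX}>0$, some eigenvector $z$ of $A_X$ has $\ip{R_{XX}z}{z}>0$, and one may choose $\xi$ with $(A_X+i\xi)z=0$. Let $\xi_0>0$ be the supremum of this set, so that $P(\xi)\leq0$ for $\xi\geq\xi_0$. Put
\[
D=A_X+i\xi_0,\qquad N=\ker D,\qquad V=N^\perp,\qquad E=V\cap\ker P(\xi_0).
\]
As $P(\xi_0)\leq0\leq R_{XX}$, the operator $R_{XX}$ vanishes on $N$. Hence $P(\xi)$ acts on $N$ as $-(\xi-\xi_0)^2$ and preserves $V$. It follows that $\ker P(\xi_0)=N\oplus E$ and, by the definition of $\xi_0$, that $E\neq0$.

\medskip
\noindent\emph{Step 1: The Hermitian form $-\ip{iDu}{u}$ is positive definite on $E$.}

Let $u\in E$ be a unit vector. Since $V$ is the image of $D$, there is a $v$ with $iDv=2u$. From $P(\xi_0+\delta)=P(\xi_0)+2i\delta D-\delta^2$ and $\ip{P(\xi_0)v}{v}\geq-|Dv|^2=-4$, one obtains
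\begin{align*}
\ip{P(\xi_0+\delta)(u+\delta v)}{u+\delta v}
&=2\delta\ip{iDu}{u}+\delta^2\bigl(\ip{P(\xi_0)v}{v}+8-1\bigr)+O(\delta^3)\\
&\geq2\delta\ip{iDu}{u}+3\delta^2+O(\delta^3).
\end{align*}
The left-hand side is non-positive for $\delta>0$, so $\ip{iDu}{u}<0$.

\medskip
\noindent\emph{Step 2: The subspaces $N$ and $V$ are invariant.}

Fix any $\theta$ with $\theta(X)=\xi_0$, and let $z\in N$ and $Y\in\fa$. By Corollary~\ref{C:zero}, the vector $t=-2D_Yz$ satisfies $L_{XY}z+Dt=0$. Corollary~\ref{C:edge}, applied to all of $\nu_\CC$, shows that $t\in N\oplus E$ and that $L_{XY}t$ lies in the image of $D$. Therefore
\[
0=\ip{z}{L_{XY}t}=\ip{L_{XY}z}{t}=-\ip{Dt}{t},
\]
and $t\in N$ by Step~1. Thus $D_Y$ preserves $N$, and $L_{XY}z=0$. Applying Corollary~\ref{C:edge} again, now with $t=0$, yields $DL_{YY}z=0$. Hence $A_Y$ and $R_{YY}$ preserve $N$ for all $Y$, and the claim follows by polarization.

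\medskip
\noindent\emph{Step 3: Construction of a mode in $V$.}

For $(X',\xi)\in\fa\times\RR$, let $\lambda(X',\xi)$ be the largest eigenvalue of $(A_{X'}+i\xi)^2+R_{X'X'}$ on $V$. The function $\lambda$ is locally Lipschitz, homogeneous of degree two, and vanishes at $(X,\xi_0)$. By Step~1 and compactness, there are a constant $c>0$ and a neighbourhood of $(X,\xi_0)$ on which $A_{X'}+i\xi$ is invertible on $V$, and on which every unit eigenvector $u\in V$ for the eigenvalue $\lambda(X',\xi)$ satisfies
\begin{equation}\label{E:Krein}
-\ip{i(A_{X'}+i\xi)u}{u}\geq c.
\end{equation}
Using such an eigenvector as a test vector gives $\lambda(X',\xi-\delta)\geq\lambda(X',\xi)+2c\delta-\delta^2$ for $\delta>0$. So $\lambda$ decreases in $\xi$ at a definite rate, and its zero set near $(X,\xi_0)$ is the graph of a Lipschitz function $\xi=\psi(X')$.

By Rademacher's Theorem, there are points $X'$ arbitrarily close to $X$ at which $\psi$ is differentiable. Fix one and put $\theta=d\psi_{X'}$. By homogeneity, $\theta(X')=\psi(X')$. Thus $L_{X'X'}\leq0$ on $V$, and $E'=V\cap\ker L_{X'X'}$ is non-zero.

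Let $Y$ be linearly independent of $X'$. By Corollary~\ref{C:edge}, the operator $\Gamma=-D_{X'}^{-1}L_{X'Y}$ on $V$ preserves $E'$. Since $L_{X'Y}$ is Hermitian, $\Gamma$ is skew-adjoint with respect to the form $-\ip{iD_{X'}\,\cdot}{\cdot}$, which is positive definite on $E'$ by \eqref{E:Krein}. Hence $\Gamma|_{E'}$ is diagonalizable, with imaginary eigenvalues.

Suppose that $\Gamma u=i\eta u$ with $0\neq u\in E'$. Choose $\theta'\in\fa^*$ with $\theta'(X')=\theta(X')$ and $\theta'(Y)=\theta(Y)+\eta$. Then
\[
L_{X'Y}(\theta')u=L_{X'Y}(\theta)u+i\eta D_{X'}u=0,
\]
and Corollary~\ref{C:edge}, with $t=0$, gives $L_{YY}(\theta')u=0$. Consequently, $L_{ZZ}(\theta')u=0$ for every $Z=X'+\varepsilon Y$, so that $\lambda(Z,\theta'(Z))\geq0$. This means that
\[
\theta'(X'+\varepsilon Y)\leq\psi(X'+\varepsilon Y)
\]
for all small $\varepsilon$ of either sign, with equality at $\varepsilon=0$. Differentiating yields $\eta=0$.

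It has been shown that $L_{YY}(\theta)u=0$ for all $u\in E'$ and all $Y\in\fa$. In other words, $(\theta,u)$ is a mode for every non-zero $u\in E'$.

\medskip
\noindent\emph{Step 4: Conclusion.}

As $\psi$ is Lipschitz, $\theta(X)=\psi(X')+d\psi_{X'}(X-X')$ tends to $\xi_0$ as $X'\to X$. On the other hand, $\theta(X)$ is one of the finitely many roots of the polynomial $\det P(\xi)$. If $X'$ is close enough to $X$, it follows that $\theta(X)=\xi_0$ and $u\in E$. Part (a) is now a consequence of Step~1.

If $u'$ is as in (b), then $u'\in N\oplus E$ and $\ip{Du'}{u'}=0$. By Step~1, $u'\in N$, whereas $D_Yu\in V$ by Step~2.
\end{proof}

The \emph{Wronskian} of two normal fields in the direction $Y\in\fa$ is
\begin{equation}\label{E:Wronskian}
\begin{aligned}
\omega_Y(U,U')&=\ip{\nabla_YU}{U'}-\ip{U}{\nabla_YU'}\\
&=\ip{U_Y+2A_YU}{U'}-\ip{U}{U'_Y}.
\end{aligned}
\end{equation}
If $U$ and $U'$ are infinitesimal deformations, then the derivative of $\omega_Y(U,U')$ in the direction $Y$ vanishes.

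\begin{cor}\label{C:modes}
There are $r\geq k-k_0$ modes $(\theta_j,u_j)$, $j=1,\dots,r$, with linearly independent weights $\kappa_j$, such that the spaces
\[
\cS_j=\{\,\re(c\,e^{i\theta_j}u_j)\mid c\in\CC\,\}
\]
are two-dimensional, their sum $\cS$ is direct and, for every $Y\in\fa$:
\begin{enumerate}
\item $\omega_Y(\cS_j,\cS_l)=0$ whenever $j\neq l$;
\item on $\cS_j$, the form $\omega_Y$ is $\kappa_j(Y)$ times a fixed area form.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $j-1$ modes have been chosen. If there is an $X$ with $R_{XX}\neq0$ on which $\kappa_1,\dots,\kappa_{j-1}$ vanish, let $(\theta_j,u_j)$ be the mode given by Proposition~\ref{P:mode}. The weights so obtained are linearly independent. When the process stops, the Ricci curvature vanishes on their common kernel, so $r\geq k-k_0$.

Extend $\omega_Y$ sesquilinearly. For any two modes, $\omega_Y(e^{i\theta}u,e^{i\theta'}u')$ has the form $e^{i(\theta-\theta')}b(Y)$, with $b$ linear in $Y$. Differentiating in the direction $Y$ gives $(\theta-\theta')(Y)\,b(Y)=0$ for all $Y$. Hence $b=0$ if $\theta\neq\theta'$. If $\theta=\theta'$, then $b(Y)=2\ip{D_Yu}{u'}$. By Proposition~\ref{P:mode}(b), the Wronskians of the $j$-th mode with each earlier mode, and with its conjugate, therefore vanish. This proves (a).

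For $U=e^{i\theta_j}u_j$ one has $\omega_Y(U,U)=2i\kappa_j(Y)$, that is, $\omega_Y(\im U,\re U)=\kappa_j(Y)$. This gives (b) and shows that $\dim\cS_j=2$. The sum is direct by (a) and (b).
\end{proof}

Multiplication of $c$ by $i$ defines a complex structure $I$ on each $\cS_j$, and
\[
U_Y=\theta_j(Y)\,IU\qquad\text{for }U\in\cS_j.
\]

\section{The dimension of a flat orbit}\label{S:Dimension}

The evaluation map $\cS\to\nu$, $U\mapsto U(0)$, need not be injective. It will be shown that its kernel gives rise to a subspace of $\nu$ on which all of the skew forms $\ip{A_Y\,\cdot}{\cdot}$ vanish. For $J\subseteq\{1,\dots,r\}$, put
\[
\fa_J=\bigcap_{j\in J}\ker\kappa_j,\qquad\cS^J=\bigoplus_{l\notin J}\cS_l.
\]

\begin{defn}\label{D:adm}
Let $\cF$ be the span of non-zero elements $F^j\in\cS_j$, one for each $j\in J$. The pair $(J,\cF)$ is \emph{admissible} if:
\begin{enumerate}
\item $\theta_j$ vanishes on $\fa_J$ for every $j\in J$;
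\item evaluation at $0$ is injective on $\cF$, and $\cF(0)$ is orthogonal to $\cS^J(0)$;
\item $A_X\cF(0)=0$ for every $X\in\fa_J$;
\item $A_Y\cF(0)$ is orthogonal to $\cF(0)$ for every $Y\in\fa$.
\end{enumerate}
\end{defn}

The pair $(\emptyset,0)$ is admissible.

\begin{lem}\label{L:g}
Let $(J,\cF)$ be admissible, $F\in\cF$ and $Y\in\fa$. Then the vector $g=F_Y(0)+2A_YF(0)$ is orthogonal to $\cS^J(0)$ and satisfies $A_Xg=0$ for all $X\in\fa_J$.
\end{lem}

\begin{proof}
For $U\in\cS^J$, Corollary~\ref{C:modes}(a) and \eqref{E:Wronskian} give
\[
0=\omega_Y(F,U)=\ip{g}{U(0)}-\ip{F(0)}{U_Y(0)},
\]
and the last term vanishes by Definition~\ref{D:adm}(b).

If $X\in\fa_J$, then $F_X=0$ and $A_XF(0)=0$. Equation \eqref{E:system} for the pair $(X,X)$ shows that $R_{XX}F(0)=0$. By Corollary~\ref{C:zero}, $L_{XY}(0)F(0)=2A_XA_YF(0)$. Equation \eqref{E:system} for the pair $(X,Y)$ now reads $A_Xg=0$.
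\end{proof}

\begin{prop}\label{P:enlarge}
Let $(J,\cF)$ be admissible. Suppose that $W(0)=2A_KF(0)$ for some $K\in\fa$, some $F\in\cF$ and some non-zero $W\in\cS^J$. Then there is an admissible pair whose index set strictly contains $J$.
\end{prop}

\begin{proof}
Write $W=\sum_{j\in J'}W^j$ with $0\neq W^j\in\cS_j$, where $J'$ is non-empty and disjoint from $J$. Let $\cF'$ be the span of the fields $IW^j$, $j\in J'$. It will be shown that $(J\cup J',\cF\oplus\cF')$ is admissible.

Consider $U=F_K+W\in\cS$. Its value $g=U(0)$ is the vector of Lemma~\ref{L:g}, with $Y=K$. Let $X\in\fa_J$ and $U'\in\cS$. By Definition~\ref{D:adm}(a), $U_X=W_X$ and $U'_X\in\cS^J$. Moreover, $\omega_X(F_K,U')=0$, because $\kappa_j(X)=0$ for $j\in J$. Evaluating \eqref{E:Wronskian} at $0$ and using Lemma~\ref{L:g}, one obtains
\begin{equation}\label{E:key}
\ip{W_X(0)}{U'(0)}=\omega_X(W,U')\qquad\text{for all }X\in\fa_J,\ U'\in\cS.
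\end{equation}

By Corollary~\ref{C:modes}, the map $X\mapsto\omega_X(W,\cdot)$ on $\fa_J$ has kernel $\fa_{J\cup J'}$, hence rank $|J'|$. By \eqref{E:key}, it factors through the composition
\[
\fa_J\longrightarrow\cF'\longrightarrow\nu,\qquad X\longmapsto W_X=\sum_{j\in J'}\theta_j(X)IW^j\longmapsto W_X(0).
\]
As $\dim\cF'=|J'|$, the first arrow is surjective with kernel $\fa_{J\cup J'}$, and the second is injective. This establishes property (a). Furthermore, \eqref{E:key} shows that
\begin{equation}\label{E:orth}
\cF'(0)\perp\cS_l(0)\qquad\text{for all }l\notin J',
\end{equation}
including those $l$ which belong to $J$. Property (b) follows.

For (c), let $X\in\fa_J$. Since $A_Xg=0$, equation \eqref{E:system} for $U$ gives
\[
W_{XX}(0)+2A_XW_X(0)+R_{XX}g=0.
\]
The first two terms are orthogonal to $g$ by Lemma~\ref{L:g}. As $R_{XX}\geq0$, it follows that $R_{XX}g=0$. Polarizing what remains yields
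\[
W_{XX'}(0)+A_XW_{X'}(0)+A_{X'}W_X(0)=0\qquad\text{for all }X,X'\in\fa_J.
\]
If $X'\in\fa_{J\cup J'}$, then $W_{X'}=0$, and so $A_{X'}\cF'(0)=0$, as desired.

Finally, let $Y\in\fa$. For $G\in\cF$, both $G_Y(0)+2A_YG(0)$ and $G_Y(0)$ are orthogonal to $\cF'(0)$, by Lemma~\ref{L:g} and \eqref{E:orth} respectively. Hence $A_Y\cF(0)\perp\cF'(0)$. For $X,X'\in\fa_J$, Corollary~\ref{C:modes} gives $\omega_Y(W_X,W_{X'})=0$. By \eqref{E:Wronskian} and \eqref{E:key},
\begin{align*}
2\ip{A_YW_X(0)}{W_{X'}(0)}&=\ip{W_X(0)}{W_{X'Y}(0)}-\ip{W_{X'}(0)}{W_{XY}(0)}\\
&=\omega_X(W,W_{X'Y})-\omega_{X'}(W,W_{XY}).
\end{align*}
Every second derivative of $W$ is a linear combination of the $W^j$, and all Wronskians between the $W^j$ vanish. Thus the right-hand side is zero, and (d) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Choose an admissible pair $(J,\cF)$ with $|J|$ maximal, and let $K\in\fa$. By Definition~\ref{D:adm}(b) and (d), there is a linear map
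\[
\cS^J\oplus\cF\longrightarrow\cF(0)^\perp\subseteq\nu,\qquad(W,F)\longmapsto W(0)-2A_KF(0).
\]
By Proposition~\ref{P:enlarge}, every element of its kernel has $W=0$. The kernel therefore has dimension $c_K=\dim(\cF(0)\cap\ker A_K)$, and
\[
2(r-|J|)+|J|-c_K\leq(n-k)-|J|.
\]
Since $r\geq k-k_0$, this gives
\[
3k\leq n+2k_0+c_K,
\]
which implies the first statement.

Under the hypothesis of the second statement, $K$ may be chosen such that $|K|$ has a local minimum at $p$ and $\theta_j(K)\neq0$ for all $j$. It suffices to show that $c_K=0$. Suppose that $F\in\cF$ and that $f=F(0)$ satisfies $A_Kf=0$. By \eqref{E:Killing}, $R_{KK}f=0$. The constant field $f$ is parallel in the direction $K$, so the function $\tau\mapsto\ip{F(\tau K)}{f}$ has second derivative $-\ip{R_{KK}F(\tau K)}{f}=0$. This function is also a linear combination of sines and cosines with the non-zero frequencies $\theta_j(K)$. Hence it vanishes identically, and its value at $\tau=0$ is $|f|^2$.
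\end{proof}

\section{A family of examples}\label{S:Examples}

The first example shows that none of the terms in Theorem~\ref{T:local} can be improved.

\begin{example}\label{eg:product}
Let $M=(\sph^3)^a\times(\sph^2)^b\times(\sph^1)^c$ carry a product of round metrics. Let one circle act on each factor: by $\zeta\cdot(z,w)=(\zeta z,\zeta^2w)$ on $\sph^3\subseteq\CC^2$, and by rotations on $\sph^2$ and $\sph^1$. The product of the circles $\{w=0\}$, the equators and the factors $\sph^1$ is a flat orbit with
\[
k=a+b+c,\qquad n=3a+2b+c,\qquad k_0=c.
\]
For generic $K$, the kernel of $A_K$ is spanned by the normals to the equators and has dimension $b$. Thus equality holds in Theorem~\ref{T:local}.

If $b=c=0$, the action is almost free, of rank $n/3$, and
\[
\ell_\mu^{-2}=\sum_{j=1}^a\frac{\mu_j^2}{1+3|w_j|^2}.
\]
When all $\mu_j$ are non-zero, the orbit $\{w_1=\dots=w_a=0\}$ is a strict minimum of $\ell_\mu$. It also minimizes $|K|$ for every $K$. Hence Theorem~\ref{T:main} is sharp under each of its hypotheses. The product of Hopf actions shows that Theorem~\ref{T:constant} is sharp.
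\end{example}

\begin{example}
There are simply-connected $4$-manifolds $B$ of positive Ricci curvature with $k=b_2(B)$ arbitrarily large \cite{SY}. The simply-connected principal $T^k$-bundle over $B$ has dimension $n=k+4$ and admits an invariant metric of positive Ricci curvature \cite{GPT}. After a small invariant perturbation of the metric, a given $\ell_\mu$ has a strict minimum on $B$. The hypothesis on the sectional curvature in Theorem~\ref{T:main} is therefore essential.
\end{example}

\section{Shortest orbits}\label{S:Shortest}

In order to deduce Theorem~\ref{T:main} from Theorem~\ref{T:local}, a flat orbit must be found at a minimum of a length function.

\begin{lem}\label{L:min}
Let a torus $T$ act isometrically on a closed, non-negatively-curved manifold $M$, and let $\ell_\mu$ have a positive local minimum at $p$. Choose $K\in\ft$ with $\mu(K)=1$ and $|K(p)|=\ell_\mu(p)$, and let $A$ be the endomorphism $\nabla K$ of $T_pM$. Then:
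\begin{enumerate}
\item $K(p)\in\ker A$ and $\dim\ker A\geq\dim T(p)$.
\item If $\gamma$ is a geodesic with $\gamma'(0)\in\ker A$, then $\ell_\mu\circ\gamma$ is constant near $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a). The function $(x,Y)\mapsto\frac12|(K+Y)(x)|^2$ on $M\times\ker\mu$ has a local minimum at $(p,0)$. Its first variation shows that $AK(p)=0$ and that $K(p)\perp Y(p)$ for all $Y\in\ker\mu$. Since $K$ and $Y$ are commuting Killing fields, the derivative of $\ip{K}{Y}$ in a direction $v\in T_pM$ is
\[
\ip{Av}{Y}-\ip{v}{\nabla_KY}=\ip{Av}{Y}-\ip{v}{AY}=2\ip{Av}{Y}.
\]
By \eqref{E:Killing}, the second variation along $\varepsilon\mapsto(\exp_p(\varepsilon v),\varepsilon Y)$ therefore gives
\begin{equation}\label{E:variation}
|Av|^2-\ip{R(v,K)K}{v}+4\ip{Av}{Y(p)}+|Y(p)|^2\geq0.
\end{equation}
Suppose that $Av$ is tangent to $T(p)$. As $Av\perp K(p)$, there is a $Y\in\ker\mu$ with $Y(p)=-2Av$. Then \eqref{E:variation} implies $-3|Av|^2\geq0$. Hence the image of $A$ intersects the tangent space of $T(p)$ trivially, which proves (a).

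Part (b). The restriction of $K$ to $\gamma$ is a Jacobi field with vanishing initial derivative. Its component along $\gamma'$ has constant length. By the second Rauch Comparison Theorem \cite[Chap.~1]{CE}, with Euclidean space as the model, the length of its normal component does not exceed its initial value for small $|\tau|$. Hence, for such $\tau$,
\[
\ell_\mu(p)\leq\ell_\mu(\gamma(\tau))\leq|K(\gamma(\tau))|\leq|K(p)|=\ell_\mu(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume first that (a) holds, possibly with $\hat T=T$, and let $K$ and $A$ be as in Lemma~\ref{L:min}. As the minimum is strict in $M/\hat T$, Lemma~\ref{L:min}(b) shows that each geodesic with initial vector $v\in\ker A$ remains in the orbit $\hat T(p)$ for a short time. Thus $v$ is tangent to this orbit, and the second fundamental form of the orbit vanishes on $(v,v)$.

Choose a subspace $\fa$ of the Lie algebra of $\hat T$ which contains $K$ and is mapped isomorphically onto $\ker A$ by evaluation at $p$. For $X\in\fa$, the vector $\nabla_XX$ is normal to $\hat T(p)$ by \eqref{E:Killing}. It is therefore the value of the second fundamental form on $(X,X)$, and so vanishes at $p$. By polarization, $(\fa,p)$ is a flat orbit. Its normal space is $(\ker A)^\perp$, on which $\nabla K$ is invertible, and $k_0=0$. By Lemma~\ref{L:min}(a) and Theorem~\ref{T:local},
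\[
\dim T(p)\leq\dim\fa\leq n/3.
\]

Assume now that (b) holds and that $\dim T(p)>0$. Choose a complement $\fa$ of the isotropy algebra $\ft_p$ which meets the given open subset of $\ft$. By \eqref{E:Killing}, the quadratic map $X\mapsto(\nabla_XX)(p)$ vanishes on an open subset of $\fa$, hence identically. Thus $(\fa,p)$ is a flat orbit, and the second statement of Theorem~\ref{T:local} applies.
\end{proof}

\begin{rem}\label{R:open}
For an almost-free action, Lemma~\ref{L:min} applies at the global minimum of every $\ell_\mu$, with no further hypothesis. Strictness of the minimum was used only to ensure that $\ker A$ is spanned by the values of commuting Killing fields. In general, $\ker A$ may contain directions along which no symmetry is available, and the Fourier analysis of Section~\ref{S:Modes} does not apply to these. Whether the bound $n/3$ holds in that case is not decided here.
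\end{rem}

\section{Killing fields of constant length}\label{S:Constant}

By \eqref{E:Killing}, the orbits of an isometric, almost-free torus action are all totally geodesic if and only if every $K\in\ft$ has constant length. Killing fields of constant length are studied in \cite{BN}. In this situation, the vanishing of Ricci curvature propagates from a single point, by an argument of a kind familiar from connection metrics (cf.~\cite{SW}).

\begin{lem}\label{L:parallel}
Let $X$ be a Killing field of constant length on a closed, non-negatively-curved manifold $M$. If $\Ric(X,X)$ vanishes at some point $p$, then $X$ is parallel.
\end{lem}

\begin{proof}
By \eqref{E:Killing}, $|\nabla_vX|^2=\ip{R(X,v)v}{X}$ for all $v\in TM$. In particular, $\nabla X$ vanishes at $p$. Let $\gamma$ be a unit-speed geodesic starting at $p$. The operators $R(\cdot,\gamma')\gamma'$ are non-negative and bounded by some constant $C$, so the Jacobi field $J=X\circ\gamma$ satisfies
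\[
|J''|^2=|R(J,\gamma')\gamma'|^2\leq C\ip{R(J,\gamma')\gamma'}{J}=C|J'|^2.
\]
As $J'(0)=0$, Gronwall's inequality gives $J'=0$.

The closed $2$-form $\exp_p^*dX^\flat$ on $T_pM$ thus has zero contraction with the radial vector field. By Cartan's formula it is invariant under dilations and hence, being smooth at the origin, it is zero. Since $\exp_p$ is surjective and its regular values are dense, $dX^\flat=0$. A Killing field with closed dual form is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:constant}]
Fix any $p\in M$. Then $(\ft,p)$ is a flat orbit of dimension $k$ and, for every $K\in\ft$, the constant function $|K|$ has a local minimum at $p$. Since $M$ has finite fundamental group, it carries no non-zero parallel vector field, so $k_0=0$ by Lemma~\ref{L:parallel}. The second statement of Theorem~\ref{T:local} now yields $3k\leq n$, as desired.
\end{proof}

\end{document}
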